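\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\supp{{\rm supp}\,}
\def\Av{{\rm Av}}
\def\pf{\noindent{\bf Proof.} }
\def\epf{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\title{Infinite Dimensional Commutative Spaces:\\
Regular Functions and Invariant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf showed that, for parabolic direct limits $G/K=\varinjlim G_n/K_n$ of
compact symmetric spaces and for certain direct limits of commutative
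nilmanifolds, a particular Hilbert space limit
$L^2(G/K)=\varinjlim L^2(G_n/K_n)$ is the completion of a space $\cA(G/K)$
of regular functions. Here we prove this for every infinite dimensional
direct limit of commutative spaces, and for every choice of the equivariant
isometries that define $L^2(G/K)$. No rescaling is needed: the inner product
of two regular functions is their inner product on $G_n/K_n$ for all large
$n$. We then show that, for every such system of Lie groups, the isometries
can be chosen so that the whole ring generated by $\cA(G/K)$ injects into
$L^2(G/K)$. That ring defines a locally compact space $X$ in which $G/K$ is
a dense orbit. The invariant measures of the $G_n/K_n$ converge to an
ergodic invariant Radon measure $\mu$ on $X$, and $L^2(G/K)=L^2(X,\mu)$.
\end{abstract}

\section{Introduction}\label{sec1}

A locally compact group $G$ and a compact subgroup $K$ form a Gelfand pair,
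and $G/K$ is a commutative space, when the representation of $G$ on
$L^2(G/K)$ is multiplicity free. For a direct limit
$(G,K)=\varinjlim(G_n,K_n)$ of Gelfand pairs there is usually no invariant
Radon measure on $G/K$, and Olshanski \cite[Introduction]{O2} describes two
substitutes for $L^2(G/K)$. One can choose equivariant isometries
$\zeta_n:L^2(G_n/K_n)\to L^2(G_{n+1}/K_{n+1})$ and form the Hilbert space
limit, which depends heavily on the choice. Or one can look for a larger
$G$--space that carries an invariant or quasi--invariant measure.
\medskip

Wolf took the first route in \cite{W1} and \cite{W2}. In \cite[(1.1)]{W3} he
identified his limit as the completion of a space
$\cA(G/K)=\varinjlim\cA(G_n/K_n)$ of regular functions, built from maps that
are right inverse to restriction. His theorem covers parabolic systems of
irreducible compact symmetric spaces, and tabulated systems of nilmanifolds
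in which the nilpotent groups have square integrable representations and
centers of bounded dimension. It concerns one choice of the $\zeta_n$, and
the injection $\cA(G/K)\to L^2(G/K)$ rescales each irreducible constituent.
The later work \cite{OW}, \cite{DOW}, \cite{HO} on these limits stays with
propagated systems of symmetric spaces. Our first result, Theorem
\ref{thm-main}, removes these restrictions:
\begin{equation}\label{result1}
\parbox{0.86\textwidth}{for every infinite dimensional direct limit of
commutative spaces, and every choice of the $\zeta_n$, there is a direct
limit $\cA(G/K)$ of spaces of regular functions on which
$f\mapsto\lim f|_{G_n/K_n}$ is an equivariant injection with dense image in
$L^2(G/K)$. The induced inner product is $\int_{G_n/K_n}f\overline h$ for all
large $n$.}
\end{equation}
Thus noncompact symmetric spaces, nilmanifolds with growing centers, spaces
of mixed type and nonparabolic systems are all allowed. For compact $G_n$
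our $\cA(G_n/K_n)$ is the same as Wolf's. For noncompact $G_n$ we use
integrals of matrix coefficients over compact sets of representations,
where he uses exponentially weighted integrals. The maps between the
$\cA(G_n/K_n)$ are new. Unlike his, they are isometric, but they are not
canonical and need not carry irreducible subspaces into irreducible subspaces.
\medskip

The space $\cA(G/K)$ is called a ring in \cite{W3}, but already for the
infinite dimensional sphere it is not closed under products (Proposition
\ref{not-ring}). Our second result, Proposition \ref{mult-exist} together
with Theorem \ref{thm-ring}, supplies a ring and joins the two substitutes
for $L^2(G/K)$:
\begin{equation}\label{result2}
\parbox{0.86\textwidth}{if the $G_n$ are Lie groups, then the $\zeta_n$ and
$\cA(G/K)$ can be chosen so that the injection of (\ref{result1}) extends to
the ring generated by $\cA(G/K)$. Then $L^2(G/K)=L^2(X,\mu)$, where $X$ is
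locally compact, $G/K$ is a dense orbit in $X$, and $\mu$ is an ergodic
invariant Radon measure, the limit of invariant measures on the $G_n/K_n$.}
\end{equation}
Invariant measures on enlargements of $G/K$ are known for the orthogonal
group (\cite{S}, \cite{Y1}), for Grassmann manifolds \cite{Pi}, for all the
classical series of compact symmetric spaces (\cite{N}, \cite{O2}), and for
vector groups \cite{Y2}. The use of equivariant projections comes from those
constructions. Dawson and \'Olafsson \cite[Section 7]{DO} discuss it for
direct systems in which such projections are assumed to exist.
\medskip

Both results rest on one fact, proved in Section \ref{sec3}: every
equivariant isometry $\zeta_n$ can be approximated by equivariant isometries
that preserve regularity and are right inverse to restriction. No
classification or branching rule is used. Section \ref{sec6} shows, among
other things, that the ring statement fails for some choices of the $\zeta_n$.

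\section{Direct Systems and Regular Functions}\label{sec2}

In this section we fix the setting and define the two direct limits that
will be compared.

\subsection{Hilbert Space Limits.}\label{sec2a}
Throughout, $G_n$ is a second countable locally compact group, closed in
$G_{n+1}$, the subgroup $K_n=G_n\cap K_{n+1}$ is compact, and $(G_n,K_n)$ is
a Gelfand pair. In particular $G_n$ is unimodular. The space $M_n=G_n/K_n$ is
closed in $M_{n+1}$. Write $G=\bigcup G_n$, $K=\bigcup K_n$ and
$M=G/K=\bigcup M_n$, with base point $o$. Fix nonzero invariant Radon
measures $\mu_n$ on the $M_n$, normalized in any way. Our only further
assumption is
\begin{equation}\label{null}
\mu_{n+1}(M_n)=0\text{ for every }n.
\end{equation}
For Lie groups this says $\dim M_n<\dim M_{n+1}$, so it holds on a cofinal
subsequence whenever $M$ is infinite dimensional.
\medskip

Let $\zeta_n:L^2(M_n)\to L^2(M_{n+1})$ be any $G_n$--equivariant linear
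isometries. Such maps exist by Proposition \ref{approx}. Put
$\zeta_{m,n}=\zeta_{m-1}\cdots\zeta_n$ for $m\geqq n$. Let $L^2(G/K)$ be the
Hilbert space direct limit, with its isometries $j_n:L^2(M_n)\to L^2(G/K)$.
It carries a unitary representation of $G$, and it is unchanged by passage
to a cofinal subsequence. If $F$ is a function on $M$ we write
$F_n=F|_{M_n}$, and we define
\begin{equation}\label{eta}
\eta(F)=\lim_{n\to\infty}j_nF_n\in L^2(G/K)
\end{equation}
whenever $F_n\in L^2(M_n)$ for large $n$ and the limit exists in norm. The
domain of $\eta$ is a $G$--stable vector space, $\eta$ is linear and
equivariant, and
$\langle\eta F,\eta F'\rangle=\lim\int_{M_n}F\overline{F'}\,d\mu_n$.
\medskip

The representation on $L^2(G/K)$ is multiplicity free, by a compression
argument of the kind used for limits of Gelfand pairs in \cite{O1}. Indeed,
let $A$ and $B$ be bounded operators that commute with $G$, and put
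$q_n=j_nj_n^*$. Then $q_nAq_n$ and $q_nBq_n$ commute, because $(G_n,K_n)$ is
a Gelfand pair. As $q_n\to1$ strongly, $AB=BA$.

\subsection{Regular Functions on a Commutative Space.}\label{sec2b}
View functions on $M_n$ as right $K_n$--invariant functions on $G_n$, and
use the Haar measure on $G_n$ that projects to $\mu_n$. Unmarked norms are
$L^2$ norms or the corresponding operator norms. For
$\phi\in C_c(K_n\backslash G_n/K_n)$ put $R_\phi f=f*\phi$.
\medskip

We use the following standard facts; see \cite{W0}. The $R_\phi$ generate a
separable commutative $C^*$ algebra $C_0(\Sigma_n)$ on $L^2(M_n)$, where
$\Sigma_n$ is the support of the spherical Plancherel measure. Its weak
closure is the commuting algebra of $G_n$. So the bounded operators that
commute with $G_n$ are given by the bounded Borel functions on $\Sigma_n$.
\medskip

A {\sl band} is a relatively compact Borel set $C\subset\Sigma_n$. Let $P_C$
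be its spectral projection and $L^2_C=L^2_C(M_n)$ the range of $P_C$. The
space of {\sl regular functions} on $M_n$ is the $G_n$--module
\begin{equation}\label{regular}
\cA(M_n)=\bigcup\nolimits_{\text{bands }C}L^2_C(M_n).
\end{equation}
These are the bandlimited functions of \cite{CO}. If $G_n$ is compact then
bands are finite sets, and $\cA(M_n)$ is the usual ring of $G_n$--finite
functions.
\medskip

By a {\sl bump} we mean a nonnegative $\psi\in C_c(K_n\backslash G_n/K_n)$ of
integral $1$. If $k\in C_c(M_n)$ and $\supp\psi$ shrinks to $K_n$, then
$k*\psi\to k$ uniformly, with supports in a fixed compact set. Write
$\check\psi(g)=\psi(g^{-1})$.

\begin{lemma}\label{bands}
Let $C\subset\Sigma_n$ be a band.

{\rm (a)} A bounded $G_n$--map $L^2_C\to L^2(M_n)$ has image in $L^2_C$ and
is given by a bounded Borel function on $C$. If $D$ is a band disjoint from
$C$, then bounded $G_n$--maps of $L^2_C$ and $L^2_D$ into the same unitary
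representation have orthogonal images.

{\rm (b)} $\|(R_\psi-1)P_C\|\to0$ as the support of the bump $\psi$ shrinks
to $K_n$.

{\rm (c)} $L^2_C\subset C_0(M_n)$, there is a constant $c_C$ with
$\|f\|_\infty\leqq c_C\|f\|$ on $L^2_C$, and the unit ball of $L^2_C$ is
equicontinuous at $o$.

{\rm (d)} $\cA(M_n)$ is dense in $L^2(M_n)$ and uniformly dense in $C_0(M_n)$.
\end{lemma}
\pf If $A$ is a map as in (a), then $AP_C$ commutes with $G_n$, so it is a
function on $\Sigma_n$ that vanishes off $C$. Given maps $S$ on $L^2_C$ and
$S'$ on $L^2_D$, this shows $S'^*S=0$.

The contractions $R_\psi$ satisfy $\|R_\psi R_\phi-R_\phi\|\to0$, so they form
an approximate identity in $C_0(\Sigma_n)$. Multiplying by an element equal
to $1$ on $C$ gives (b).

By (b) there is a bump $\psi$ such that every $f\in L^2_C$ is $h*\psi$ with
$\|h\|\leqq2\|f\|$. Then $f(go)=\langle h,g\cdot\check\psi\rangle$, which
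gives (c). Density in $L^2(M_n)$ is clear. Finally, if $k\in C_c(M_n)$ then
$(P_Ck)*\psi\to k*\psi$ uniformly as $C$ increases, and (d) follows.
\epf

\subsection{Construction of $\cA(G/K)$.}\label{sec2c}

\begin{definition}\label{def-ext}{\rm
An {\sl extension operator} on a band $C\subset\Sigma_n$ is a bounded
$G_n$--map $S:L^2_C(M_n)\to L^2_{C'}(M_{n+1})$, for some band
$C'\subset\Sigma_{n+1}$, such that $(Sf)|_{M_n}=f$. A {\sl regular isometry}
is a $G_n$--equivariant isometry $L^2(M_n)\to L^2(M_{n+1})$ that restricts to
an extension operator on every band.}\hfill$\diamondsuit$
\end{definition}

Given regular isometries $\nu_n$, put $\nu_{m,n}=\nu_{m-1}\cdots\nu_n$ and
\begin{equation}\label{def-A}
\cA(G/K)=\varinjlim\{\cA(M_n),\nu_{m,n}\}.
\end{equation}
We identify $h\in\cA(M_n)$ with the function $f$ on $M$ such that
$f_m=\nu_{m,n}h$ for $m\geqq n$. Thus $\cA(G/K)$ is a $G$--stable space of
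functions on $M$. If $f,f'\in\cA(G/K)$ then $\langle f_n,f'_n\rangle$ is
independent of $n$ for large $n$.
\medskip

One class of isometries will play a special role.

\begin{definition}\label{def-mult}{\rm
The isometry $\zeta_n$ is {\sl multiplicative} if there are a $G_n$--stable
Borel set $T\subset M_{n+1}$ and a Borel $G_n$--map $p:T\to M_n$, with
$p_*(\mu_{n+1}|_T)=\mu_n$, such that $\zeta_nf$ is $f\circ p$ on $T$ and $0$
off $T$.}\hfill$\diamondsuit$
\end{definition}

\section{Extension Operators}\label{sec3}

This section concerns a single step of the direct system, which we write as
$M_1\subset M_2$. Let $r$ denote restriction of continuous functions from
$M_2$ to $M_1$.

\subsection{Integral Operators.}\label{sec3a}
For a Borel function $k$ on $M_2$ put
$$
k^\#(y)=\int_{G_1}k(g^{-1}y)\,dg\quad\text{and}\quad
I_kf(y)=\int_{G_1}f(go)\,k(g^{-1}y)\,dg ,
$$
when the integrals exist. Then $k^\#$ is $G_1$--invariant and $I_k$ is
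$G_1$--equivariant. By Fubini's theorem and unimodularity,
\begin{equation}\label{fubini}
\int a\,b^\#\,d\mu_2=\int a^\#\,b\,d\mu_2\quad\text{for }a,b\geqq0 .
\end{equation}
The Schwarz inequality gives
$|I_kf(y)|^2\leqq|k|^\#(y)\int|f(go)|^2|k(g^{-1}y)|\,dg$. Integration in $y$
yields the first of the following bounds, and the second is immediate:
\begin{equation}\label{schur}
\|I_k\|^2\leqq\|k\|_1\,\sup|k|^\#,\qquad
\|I_kf\|_\infty\leqq\|f\|_\infty\,\sup|k|^\# .
\end{equation}

Let $k\in C_c(M_2)$. Since $G_1$ acts properly on $M_2$, the functions $k^\#$
and $I_kf$, $f\in L^2(M_1)$, are continuous. Also $k^\#$ is bounded, being
invariant and zero off $G_1\cdot\supp k$. We have $rI_kf=f*(k|_{M_1})$, so
$\|rI_k\|\leqq\int_{M_1}|k|\,d\mu_1$. If $\phi$ is a bump on $G_2$, Fubini's
theorem gives
\begin{equation}\label{adjoint}
R_\phi I_k=I_{k*\phi}\quad\text{and}\quad
rR_\phi=(I_{\check\phi})^*:L^2(M_2)\to L^2(M_1).
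\end{equation}
So $rR_\phi$ is bounded. By Lemma \ref{bands}(b),
$r:L^2_{C'}(M_2)\to L^2(M_1)$ is bounded for every band $C'$.

\subsection{Approximation by Extension Operators.}\label{sec3b}
The next lemma is where (\ref{null}) enters. Its case $\zeta=0$ says that
every band has extension operators of arbitrarily small norm.

\begin{lemma}\label{key}
Let $\zeta:L^2(M_1)\to L^2(M_2)$ be either zero or a multiplicative isometry.
Let $C\subset\Sigma_1$ be a band and $\varepsilon>0$. Then there is an
extension operator $S$ on $C$ such that
$$
\|Sf-\zeta f\|\leqq\varepsilon\|f\|\quad\text{and}\quad
\|Sf\|_\infty\leqq\|f\|_\infty+\varepsilon\|f\|\qquad\text{for }f\in L^2_C .
$$
\end{lemma}
\pf Let $0<\delta\leqq1/6$. Choose a bump $\psi$ on $G_1$ with
$\|(R_\psi-1)P_C\|\leqq\delta$, and put $\kappa=\zeta\psi$. Then $\kappa$ is
nonnegative and integrable, $\kappa^\#$ is $0$ or $1_T$, and
$I_\kappa=\zeta R_\psi$.
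\medskip

We first replace $\kappa$ by a continuous kernel that equals $\psi$ on $M_1$.
Take nonnegative $a,b\in C_c(M_2)$ with $\|a-\kappa\|_1<\delta^2$ and
$b|_{M_1}=\psi$. The compact set $M_1\cap(\supp a\cup\supp b)$ is
$\mu_2$--null. So there is a continuous $\chi:M_2\to[0,1]$, equal to $1$ on
that set, whose support has arbitrarily small measure. For suitable $\chi$
the function $k_0=(1-\chi)a+\chi b$ satisfies
$$
0\leqq k_0\in C_c(M_2),\qquad k_0|_{M_1}=\psi,\qquad
\|k_0-\kappa\|_1\leqq\delta^2 .
$$
Put $k=k_0/\max(1,k_0^\#)\in C_c(M_2)$. Then $k^\#\leqq1$, and
$k|_{M_1}=\psi$ because $k_0^\#=1$ on $M_1$. Since $\kappa^\#\leqq1$,
$$
0\leqq k_0-k=k\,(k_0^\#-1)_+\leqq k\,|k_0-\kappa|^\# .
$$
Now (\ref{fubini}) gives $\|k_0-k\|_1\leqq\delta^2$. Thus
$\|k-\kappa\|_1\leqq2\delta^2$ and $|k-\kappa|^\#\leqq2$, so
$\|I_k-\zeta R_\psi\|\leqq2\delta$ by (\ref{schur}). Also $rI_k=R_\psi$.
Hence, on $L^2_C$,
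\begin{equation}\label{step1}
\|I_k-\zeta\|\leqq3\delta,\qquad\|rI_k-1\|\leqq\delta,\qquad
\|I_kf\|_\infty\leqq\|f\|_\infty .
\end{equation}

Next we move the image into a band. As the support of a bump $\phi$ on $G_2$
shrinks, $k*\phi*\phi\to k$ uniformly with supports in a fixed compact set.
By the bounds of Section \ref{sec3a} we can fix $\phi$ so that
$J=R_\phi^2I_k$ satisfies $\|J-I_k\|\leqq\delta$ and
$\|rJ-rI_k\|\leqq\delta$. We still have $\|Jf\|_\infty\leqq\|f\|_\infty$.
For a band $C'\subset\Sigma_2$ put $S_0=P_{C'}J$. Then
$$
J-S_0=R_\phi\,\bigl[(1-P_{C'})R_\phi\bigr]\,I_k .
$$
The middle factor tends to $0$ in norm as $C'$ increases, because
$R_\phi\in C_0(\Sigma_2)$. The left factor is bounded from $L^2(M_2)$ to
$L^2(M_2)$ and to $C_0(M_2)$, and $rR_\phi$ is bounded. So for large $C'$ we
have, on $L^2_C$,
$$
\|S_0-\zeta\|\leqq5\delta,\qquad\|rS_0-1\|\leqq3\delta,\qquad
\|S_0f\|_\infty\leqq\|f\|_\infty+\delta\|f\| .
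$$

By Lemma \ref{bands}(a), $rS_0$ maps $L^2_C$ to itself. It is invertible
there, with $\|(rS_0)^{-1}-1\|\leqq6\delta$. Thus $S=S_0(rS_0)^{-1}$ is an
extension operator. It satisfies $\|Sf-\zeta f\|\leqq16\delta\|f\|$ and
$\|Sf\|_\infty\leqq\|f\|_\infty+(6c_C+2)\delta\|f\|$. Take $\delta$ small.
\epf

\subsection{Isometric Extension.}\label{sec3c}
In the next lemma $O(\delta)$ is bounded by an absolute constant times $\delta$.

\begin{lemma}\label{correct}
Let $C\subset\Sigma_1$ be a band.

{\rm (a)} There is an isometric extension operator on $C$.

{\rm (b)} Let $\zeta:L^2_C\to L^2(M_2)$ be an isometry and $\delta\leqq1/4$.
Let $S$ and $E$ be extension operators on $C$ with
$\|S-\zeta\|\leqq\delta$ and $\|E\|\leqq\delta$. Then there is an isometric
extension operator $S+(S-E)b$ on $C$, where $b$ is an operator on $L^2_C$ of
norm $O(\delta)$.
\end{lemma}
\pf Let $S$ and $E$ be any extension operators on $C$ such that
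$\|E\|\leqq1$ and $W=S-E$ is bounded below. By Lemma \ref{bands}(a),
$$
\alpha=W^*W,\qquad\beta=\tfrac12(W^*E+E^*W),\qquad\gamma=E^*E
$$
are bounded real functions on $C$, with $\alpha$ bounded away from $0$ and
$\gamma\leqq1$. Put
$$
a=\alpha^{-1}\Bigl(\sqrt{\beta^2+\alpha(1-\gamma)}-\beta\Bigr).
$$
Then $(E+Wa)^*(E+Wa)=\alpha a^2+2\beta a+\gamma=1$. As $rW=0$, the operator
$E+Wa=S+W(a-1)$ is an isometric extension operator.

In (b) we have $\|W-\zeta\|\leqq2\delta$. So $\alpha\geqq1/4$,
$\alpha=1+O(\delta)$, $\beta=O(\delta)$ and $\gamma\leqq\delta^2$, whence
$b=a-1=O(\delta)$. For (a), take any extension operator $S$ from Lemma
\ref{key}. It is bounded below, because $rS=1$ and $r$ is bounded on bands.
Now use Lemma \ref{key} again to choose $E$ so small that $S-E$ is bounded
below and $\|E\|\leqq1$.
\epf

\begin{proposition}\label{approx}
Regular isometries $L^2(M_1)\to L^2(M_2)$ exist. Further, let $\zeta$ be any
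$G_1$--equivariant isometry $L^2(M_1)\to L^2(M_2)$ and let $\varepsilon>0$.

{\rm (a)} If $Q\subset L^2(M_1)$ is finite, there is a regular isometry $\nu$
with $\|\nu f-\zeta f\|\leqq\varepsilon$ for $f\in Q$.

{\rm (b)} If $\zeta$ is multiplicative and $C$ is a band, there is a regular
isometry $\nu$ with $\|\nu-\zeta\|\leqq\varepsilon$ and with
$\|\nu f\|_\infty\leqq\|f\|_\infty+\varepsilon\|f\|$ for $f\in L^2_C$.
\end{proposition}
\pf Any band $C$ is a member of a countable partition of $\Sigma_1$ into
bands such that every compact set meets only finitely many members. Choose
an isometric extension operator on each member. Their images are orthogonal
by Lemma \ref{bands}(a), so their sum is a regular isometry. By Lemma
\ref{correct}(a), then, regular isometries exist, and every isometric
extension operator on $C$ is the restriction of one.
\medskip

For (b), apply Lemma \ref{key} to $\zeta$ and to $0$, with tolerance
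$\delta$, on each member of the partition. Then apply Lemma
\ref{correct}(b). The resulting $\nu$ is within $O(\delta)$ of $\zeta$ on each
member. The images of the various members under $\nu-\zeta$ are orthogonal,
so $\|\nu-\zeta\|=O(\delta)$. For $f\in L^2_C$,
$$
\|\nu f\|_\infty\leqq\|Sf\|_\infty+\|(S-E)bf\|_\infty
\leqq\|f\|_\infty+\delta\|f\|+2(c_C+\delta)\|b\|\,\|f\| .
$$
This proves (b) for small $\delta$.
\medskip

For (a), let $0<\delta\leqq1/8$. Choose bands $B\subset\Sigma_1$ and
$C'\subset\Sigma_2$ such that $\|f-P_Bf\|\leqq\delta$ and
$\|(1-P_{C'})\zeta f\|\leqq\delta^2$ for $f\in Q$. The operator
$z=\zeta^*(1-P_{C'})\zeta$ commutes with $G_1$, so it is a nonnegative Borel
function on $\Sigma_1$. Put $C=\{\omega\in B\mid z(\omega)\leqq\delta^2\}$.
For $f\in Q$ we have
$\delta^2\|P_{B\setminus C}f\|^2\leqq\langle zf,f\rangle\leqq\delta^4$, so
$\|f-P_Cf\|\leqq2\delta$.

On $L^2_C$ the operator $S_1=P_{C'}\zeta$ satisfies
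$\|S_1-\zeta\|\leqq\delta$, and $1-rS_1$ is a bounded map of $L^2_C$ to
itself. By Lemma \ref{key} there is an extension operator $E$ on $C$ with
$\|E\|\leqq\delta$ and $\|E\|\,\|1-rS_1\|\leqq\delta$. Then
$$
S=S_1+E(1-rS_1)
$$
is an extension operator on $C$ with $\|S-\zeta\|\leqq2\delta$. Correct it by
Lemma \ref{correct}(b), and extend the result to a regular isometry $\nu$.
For $f\in Q$ we obtain $\|\nu f-\zeta f\|\leqq O(\delta)\|f\|+4\delta$. Take
$\delta$ small.
\epf

\section{Limits of Arbitrary Commutative Spaces}\label{sec4}

We now apply Proposition \ref{approx}(a) at every step, with summable errors.
This is the approximate intertwining argument familiar from direct limits of
$C^*$ algebras \cite{E}.

\begin{theorem}\label{thm-main}
Let $\{(G_n,K_n)\}$ be a direct system of Gelfand pairs as in Section
{\rm\ref{sec2a}}, and let $L^2(G/K)$ be defined by any equivariant isometries
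$\zeta_n$. Then there are regular isometries $\nu_n$ such that
$\eta(f)=\lim j_n(f|_{M_n})$ exists for every $f\in\cA(G/K)$, and
$$
\eta:\cA(G/K)\to L^2(G/K)
$$
is a $G$--equivariant injection with dense image. If $f,f'\in\cA(G/K)$ then
\begin{equation}\label{inner}
\langle\eta f,\eta f'\rangle=\int_{M_n}f\,\overline{f'}\,d\mu_n
\quad\text{for all large }n.
\end{equation}
Thus {\rm(\ref{inner})} is a $G$--invariant inner product on $\cA(G/K)$, and
the completion is the multiplicity free representation $L^2(G/K)$.
\end{theorem}
\pf Fix a dense sequence $\{e_{\ell,i}\}_{i\geqq1}$ in each $L^2(M_\ell)$.
Suppose that $\nu_1,\dots,\nu_{n-1}$ have been chosen. Define the finite set
$$
Q_n=\nu_{n-1}(Q_{n-1})\cup
\{\nu_{n,\ell}e_{\ell,i},\ \zeta_{n,\ell}e_{\ell,i}\mid\ell,i\leqq n\},
$$
omitting the first term when $n=1$. By Proposition \ref{approx}(a), choose a
regular isometry $\nu_n$ with $\|\nu_nh-\zeta_nh\|\leqq2^{-n}$ for $h\in Q_n$.

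If $h\in Q_n$ and $m\geqq n$ then $\nu_{m,n}h\in Q_m$, so
$$
\|j_{m+1}\nu_{m+1,n}h-j_m\nu_{m,n}h\|
=\|(\nu_m-\zeta_m)\nu_{m,n}h\|\leqq2^{-m}.
$$
Hence, as $m\to\infty$, the isometries $j_m\nu_{m,\ell}$ converge on every
$e_{\ell,i}$. They therefore converge strongly to an isometry
$\eta_\ell:L^2(M_\ell)\to L^2(G/K)$, and $\|\eta_nh-j_nh\|\leqq2^{1-n}$ for
$h\in Q_n$.

So $\eta$ is defined on $\cA(G/K)$ and equals $\eta_n$ on the copy of
$\cA(M_n)$. This gives (\ref{inner}) and injectivity. The closure of the image
of $\eta$ contains every $\eta_nL^2(M_n)$. Since
$\eta_n\zeta_{n,\ell}e_{\ell,i}\to j_\ell e_{\ell,i}$ as $n\to\infty$, it is
all of $L^2(G/K)$.
\epf

Every vector of the limit can also be represented by a function on $G/K$.

\begin{corollary}\label{all-vectors}
Every $v\in L^2(G/K)$ is $\eta(F)$ for some function $F$ on $G/K$ with
$F_n\in\cA(M_n)$ for all $n$. Two such functions $F,F'$ represent the same
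vector just when $\int_{M_n}|F-F'|^2d\mu_n\to0$.
\end{corollary}
\pf If $f\in\cA(G/K)$ then $j_{n+1}\nu_nf_n\to\eta f$. By density, the
distance from $v$ to $j_{n+1}\nu_n\cA(M_n)$ tends to $0$. Choose
$h_n\in\cA(M_n)$ with $j_{n+1}\nu_nh_n\to v$. Put $F_1=h_1$ and
$$
F_{n+1}=\nu_nh_n+E_n(F_n-h_n),
$$
where $E_n$ is an extension operator from Lemma \ref{key}, so small that the
last term has norm at most $1/n$. Then $F_{n+1}|_{M_n}=F_n$ and
$j_nF_n\to v$. The last assertion follows from (\ref{eta}).
\epf

\section{The Ring of Regular Functions and Its Invariant Measure}\label{sec5}

We now turn to products of regular functions. For that we need multiplicative
$\zeta_n$, and we first show that these are always available for Lie groups.

\subsection{Multiplicative Systems.}\label{sec5a}

\begin{proposition}\label{mult-exist}
Suppose that the $G_n$ are Lie groups. Then the $\mu_n$ can be normalized so
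that multiplicative isometries $\zeta_n$ exist for all $n$. If the $M_n$ are
compact and connected, the $\mu_n$ can be taken to be probability measures.
\end{proposition}
\pf Give $M_{n+1}$ an invariant riemannian metric. The group $G_n$ acts
properly and isometrically, and $M_n$ is an orbit. By the slice theorem
\cite{Pa} there is $\rho>0$ such that the exponential map is an equivariant
diffeomorphism from the normal vectors to $M_n$ of length $<2\rho$ onto an
open set. Let $T$ be the image of the vectors of length $<\rho$, and let
$p:T\to M_n$ be the bundle projection. Then $p_*(\mu_{n+1}|_T)$ is a nonzero
invariant measure that is finite on compact sets. Rescale $\mu_{n+1}$ so that
this measure is $\mu_n$, and continue recursively.

Now let $M_{n+1}$ be compact and connected. Let $T$ be the set of points $y$
that have a unique nearest point $p(y)$ in $M_n$. It is a $G_n$--stable
$G_\delta$ set, on which $p$ is continuous and equivariant. The distance $d$
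from $M_n$ is Lipschitz, hence differentiable almost everywhere. At a point
of differentiability outside $M_n$, every shortest geodesic to $M_n$ starts
in the direction $-\nabla d$, so there is only one. Thus $T$ has full
measure, and $p$ carries the invariant probability measure of $M_{n+1}$ to
that of $M_n$.
\epf

The projections of \cite{Pi}, \cite{N} and \cite{O2} give other multiplicative
systems for the classical compact symmetric spaces.

\subsection{Functions on the Completion.}\label{sec5b}
Let $\cR(G/K)$ be the algebra of functions on $M$ generated by $\cA(G/K)$ and
its complex conjugate. If all the $\mu_n$ are probability measures, we also
include the constants. Note that $\cR(G/K)$ is $G$--stable. If the $G_n$ are
compact, it is a subalgebra of
$\varprojlim\{\cA(M_n),\text{restriction}\}$ that maps onto every $\cA(M_n)$.

\begin{theorem}\label{thm-ring}
Suppose that the $\zeta_n$ are multiplicative. Then the $\nu_n$ of Theorem
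{\rm\ref{thm-main}} can be chosen so that the following also hold.

{\rm (a)} The functions in $\cR(G/K)$ are bounded, $\eta$ is defined on them,
and $\eta:\cR(G/K)\to L^2(G/K)$ is a $G$--equivariant injection with dense
image.

{\rm (b)} The uniform closure of $\cR(G/K)$ is $C_0(X)$, where $X$ is a second
countable locally compact $G$--space on which each $G_n$ acts continuously.
It contains $M$ as a dense orbit and each $M_n$ as a closed subspace.

{\rm (c)} There is a Radon measure $\mu$ on $X$ with
$\int_Xu\,d\mu=\lim\int_{M_n}u\,d\mu_n$ for $u\in C_c(X)$. It is
$G$--invariant and ergodic, and its support is $X$.

{\rm (d)} The map $\eta$ extends to a unitary equivalence
$L^2(X,\mu)\cong L^2(G/K)$. In particular $L^2(X,\mu)$ is multiplicity free.

\noindent If the $\mu_n$ are probability measures, then $X$ is compact and
$\mu(X)=1$.
\end{theorem}
\pf {\sl Choice of the $\nu_n$.} For each $\ell$ fix bands
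$B_{\ell,1}\subset B_{\ell,2}\subset\cdots$ such that every band in
$\Sigma_\ell$ lies in one of them. Put $\varepsilon_0=1$. Given
$\nu_1,\dots,\nu_{n-1}$, choose a band $C_n\subset\Sigma_n$ with
\begin{equation}\label{Cn}
\nu_{n,\ell}\bigl(L^2_{B_{\ell,n}}(M_\ell)\bigr)\subset L^2_{C_n}(M_n)
\quad\text{for }\ell\leqq n.
\end{equation}
By Lemma \ref{bands}(c), choose a relatively compact open neighborhood $U_n$
of $o$ in $M_n$ with
\begin{equation}\label{Un}
|h(x)-h(o)|\leqq\|h\|/n\quad\text{for }x\in U_n\text{ and }h\in L^2_{C_n}.
\end{equation}
Put
\begin{equation}\label{epsn}
\varepsilon_n=\min\{\varepsilon_{n-1}/2,\ \mu_n(U_n)^{1/2}/n\}.
\end{equation}
Now choose $\nu_n$ by Proposition \ref{approx}(b), for $\zeta_n$, $C_n$ and
$\varepsilon_n$. As $\sum_{m\geqq n}\varepsilon_m\leqq2\varepsilon_n$, the
$j_m\nu_{m,n}$ converge in operator norm to isometries $\eta_n$ with
$\|\eta_n-j_n\|\leqq2\varepsilon_n$. The conclusions of Theorem
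\ref{thm-main} follow as before.
\medskip

{\sl The space $X$.} Let $f\in\cA(G/K)$ come from
$h\in L^2_{B_{\ell,i}}(M_\ell)$, and put $s=\max(\ell,i)$. For $n\geqq s$,
(\ref{Cn}) gives $f_n\in L^2_{C_n}$, so
$\|f_{n+1}\|_\infty\leqq\|f_n\|_\infty+\varepsilon_n\|h\|$. Therefore
$$
\sup\nolimits_M|f|\leqq(c_{C_s}+1)\|h\| .
$$
This shows that the functions in $\cR(G/K)$ are bounded, that $\cR(G/K)$ is
separable in the uniform norm, and that each $G_\ell$ acts on it strongly
continuously in that norm. Its closure is thus $C_0(X)$ for a second
countable locally compact space $X$ on which each $G_n$ acts continuously.

By Lemma \ref{bands}(d), evaluation at the points of $M$ defines an
equivariant injection $M\to X$. Its image is dense, because an element of
$C_0(X)$ is determined by its values on $M$. Its restriction to $M_n$ is
continuous and proper, because $\cR(G/K)|_{M_n}\subset C_0(M_n)$. That proves
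(b).
\medskip

{\sl Convergence of products.} Let $\cL$ be the set of bounded functions $F$
on $M$, continuous on each $M_n$, for which there is a constant $c(F)$ with
$$
F_n\in L^2(M_n)\quad\text{and}\quad
\|F_{n+1}-\zeta_nF_n\|\leqq c(F)\,\varepsilon_n\quad\text{for all large }n.
$$
For $F\in\cL$ the limit $\eta F$ exists, and for $m\geqq n$ with $n$ large,
\begin{equation}\label{tail}
\|F_m-\zeta_{m,n}F_n\|\leqq2c(F)\varepsilon_n\quad\text{and}\quad
\|\eta F-j_nF_n\|\leqq2c(F)\varepsilon_n .
\end{equation}
The set $\cL$ contains $\cA(G/K)$. It contains $1$ if the $\mu_n$ are
probability measures, for then $\zeta_n1=1$. Let $\Phi:\C^k\to\C$ be Lipschitz
on bounded sets, with $\Phi(0)=0$. Since $\zeta_n$ is multiplicative,
\begin{equation}\label{calculus}
\zeta_n\Phi(h_1,\dots,h_k)=\Phi(\zeta_nh_1,\dots,\zeta_nh_k).
\end{equation}
Hence $\Phi(F^1,\dots,F^k)\in\cL$ whenever the $F^i\in\cL$. In particular
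$\cL$ is an algebra closed under conjugation, and $\cR(G/K)\subset\cL$.
\medskip

{\sl The measure.} Let $u\in C_c(X)$. Choose a real $F\in\cR(G/K)$ with
$F\geqq1$ on $\supp u$, and write $u=wF^2$ with $w\in C_c(X)$. For
$w'\in\cR(G/K)$ and $n$ large,
$$
\Bigl|\int_{M_n}u\,d\mu_n-\langle(w'F)_n,F_n\rangle\Bigr|
\leqq\|w-w'\|_\infty\|F_n\|^2 .
$$
The inner products converge, the $\|F_n\|$ converge, and $\|w-w'\|_\infty$ can
be made arbitrarily small. So $\lim\int_{M_n}u\,d\mu_n$ exists. This positive
$G$--invariant functional on $C_c(X)$ defines $\mu$. If the $\mu_n$ are
probability measures then $1\in C_0(X)$, so $X$ is compact and $\mu(X)=1$.
\medskip

{\sl The unitary equivalence.} Let $F\in\cL\cap C_0(X)$. For $t>0$ write
$|F|=(|F|-t)_++\min(|F|,t)$. By (\ref{tail}) and (\ref{calculus}), for
$m\geqq n$ with $n$ large,
$$
\|\min(|F_m|,t)\|\leqq\|\min(|F_n|,t)\|+2c(F)\varepsilon_n .
$$
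Let $t\to0$ and then $n\to\infty$ to see that
$\lim_{t\to0}\limsup_m\|\min(|F_m|,t)\|=0$. Since $(|F|-t)_+\in C_c(X)$,
monotone convergence now gives
\begin{equation}\label{norms}
\|F\|_{L^2(X,\mu)}=\lim_{t\to0}\lim_{m\to\infty}\|(|F_m|-t)_+\|
=\lim_{m\to\infty}\|F_m\|=\|\eta F\| .
\end{equation}
Further, $\cR(G/K)$ is dense in $L^2(X,\mu)$. For if $u=wF^2\in C_c(X)$ as in
the previous step, then
$\|u-w'F^2\|_{L^2(X,\mu)}\leqq\|w-w'\|_\infty\|F^2\|_{L^2(X,\mu)}$. So
$\eta|_{\cL\cap C_0(X)}$ extends to an equivariant isometry
$L^2(X,\mu)\to L^2(G/K)$. It is surjective because $\eta\cA(G/K)$ is dense.
That proves (d).
\medskip

{\sl The support.} The support of $\mu$ is closed and $G$--stable, and $Go$ is
dense. So it suffices to show that every neighborhood $V$ of $o$ has positive
measure. The topology of $X$ is the weak topology defined by $\cA(G/K)$. Thus
there are ${\bf f}=(f^1,\dots,f^k)$, with $f^i\in\cA(G/K)$, and $t>0$ such
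that $V$ contains $\{x\mid|{\bf f}(x)-{\bf f}(o)|\leqq2t\}$. Adding a function
and decreasing $t$, we may assume $|{\bf f}(o)|>2t$.

Let $\Phi:\C^k\to[0,1]$ be Lipschitz, equal to $1$ within distance $t$ of
${\bf f}(o)$ and to $0$ beyond distance $2t$. Then $u=\Phi({\bf f})$ belongs
to $\cL\cap C_0(X)$ and vanishes off $V$. By (\ref{Cn}) and (\ref{Un}), $u=1$
on $U_n$ for large $n$. So (\ref{norms}), (\ref{tail}) and (\ref{epsn}) give
$$
\|u\|_{L^2(X,\mu)}\geqq\|u_n\|-2c(u)\varepsilon_n
\geqq\mu_n(U_n)^{1/2}\bigl(1-2c(u)/n\bigr),
$$
which is positive for large $n$. Hence $\mu(V)>0$. In view of (\ref{norms}),
$\eta$ is injective on $\cR(G/K)$. That proves (a).
\medskip

{\sl Ergodicity.} Identify $L^2(G/K)$ with $L^2(X,\mu)$. If $h\in L^2(M_n)$
and $F\in\cR(G/K)$, then $|F|\in\cL\cap C_0(X)$ and
$$
\bigl\|\,j_n|h|-|F|\,\bigr\|
=\lim_{m\to\infty}\bigl\|\,|\zeta_{m,n}h|-|F_m|\,\bigr\|\leqq\|j_nh-F\| .
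$$
Letting $F\to j_nh$ we get $j_n|h|=|j_nh|$. So $j_n$ carries the indicator
functions of disjoint sets of finite measure to orthogonal nonnegative
functions, which must be carried by disjoint sets.

Let $Y\subset X$ be a Borel set that is $G$--invariant up to null sets. On
Borel sets $Z\subset M_n$ of finite measure,
$Z\mapsto\int_Y(j_n1_Z)^2d\mu$ is additive, $G_n$--invariant and dominated by
$\mu_n$. So it is $\lambda_n\mu_n$ for some constant $\lambda_n$, and
$\|1_Yv\|^2=\lambda_n\|v\|^2$ for all $v\in j_nL^2(M_n)$. These subspaces
increase and have dense union. Hence multiplication by $1_Y$ is a scalar, and
$Y$ is null or conull. That completes the proof of (c).
\epf

\section{The Role of the Hypotheses}\label{sec6}

We close with three limits on further improvement.

\subsection{The Measure Zero Condition.}\label{sec6a}
Suppose that (\ref{null}) fails for some $n$. Then
$\mu_{n+1}|_{M_n}=c\,\mu_n$ with $c>0$. If the measures are normalized so that
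$c>1$, every extension of a nonzero function increases its norm, and there is
no regular isometry. So (\ref{null}) is necessary for Theorem \ref{thm-main}
to hold with arbitrary normalizations.

\subsection{The Direct Limit Need Not Be a Ring.}\label{sec6b}
One cannot arrange in general that $\cR(G/K)=\cA(G/K)$, even if isometry is
given up.

\begin{proposition}\label{not-ring}
Let $G_n=SO(d_n)$ and $M_n=S^{d_n-1}$, where $3\leqq d_1<d_2<\cdots$. Let
$\nu_n:\cA(M_n)\to\cA(M_{n+1})$ be any equivariant linear right inverses of
restriction. Then $\varinjlim\cA(M_n)$ is not closed under both
multiplication and complex conjugation.
\end{proposition}
\pf Suppose that it is. Let $\Av_n$ denote averaging over $G_n$, and let $f$
come from a nonzero element of $\cA(M_1)$ of mean zero. Then $\Av_1f=0$, so
$f$ vanishes at every $G_1$--fixed point of $M$. For large $n$ both $|f|^2$ and
$|f|^4$ lie in the copy of $\cA(M_n)$, whose $G_n$--invariants form a line.
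Hence $\Av_n|f|^4=c\,\Av_n|f|^2$ on $M$, with $c>0$.

Let $e\in M_{n+1}$ be fixed by $G_n$. On a small ball about $e$ in $M_{n+1}$
we have $|f|^2\leqq c/2$. That ball is $G_n$--stable, so $\Av_n|f|^2=0$ there,
and thus $f=0$ there. As $f_{n+1}$ is real analytic, it vanishes identically.
This contradicts $f_1\ne0$.
\epf

For these spheres the direct limit in \cite{W3} is the space of harmonic
polynomials in finitely many variables. It is closed under conjugation, and
so is not a ring. This does not affect the density statement of \cite{W3}.

\subsection{The Ring Theorem Depends on the Isometries.}\label{sec6c}
Unlike Theorem \ref{thm-main}, Theorem \ref{thm-ring}(a) is false for general
$\zeta_n$, whatever algebra of functions is used.

\begin{proposition}\label{torus}
Let $G_n=\T^n$ and $K_n=\{1\}$, with probability measures, and let
$(\zeta_nh)(z_1,\dots,z_{n+1})=z_{n+1}h(z_1,\dots,z_n)$. If $\eta(F)$ and
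$\eta(F^2)$ both exist, then $\eta(F)=0$.
\end{proposition}
\pf We have $\|F_{n+1}-z_{n+1}F_n\|\to0$, and the $\|F_n\|$ converge. So
$\|F_{n+1}^2-z_{n+1}^2F_n^2\|_1\to0$ by the Schwarz inequality. Existence of
$\eta(F^2)$ gives $\|F_{n+1}^2-z_{n+1}F_n^2\|_1\to0$. Subtracting,
$\|z^2-z\|_{L^1(\T)}\,\|F_n\|^2\to0$.
\epf

We have not determined exactly which nonmultiplicative systems admit a ring as
in Theorem \ref{thm-ring}(a). For the particular isometries of \cite{W3} we
assert only Theorem \ref{thm-main} and Corollary \ref{all-vectors}.

\end{document}
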